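\documentclass{amsart}
\usepackage{amssymb}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\codim}{codim}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[Tensoring by a projective space]{Tensoring by a projective space in degree at least two: the optimal uniform bound for secant-regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be an integral projective variety of dimension $r\ge 2$ and $\Ll$ a very ample line bundle on $Y$ that is not secant defective. We prove that $(Y\times\PP^2,\Ll[t])$ is not secant defective for any $t\ge2$ as soon as $h^0(\Ll)\ge (r+1)\max\{10,\lceil r/2\rceil\}$. For every $r\ge19$ this bound cannot be lowered, even by one. With $40$ in place of $10$, the same bound works for $Y\times \PP^m$ for all $m\geq 3$.
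\end{abstract}

\maketitle

\section*{Introduction}

A projective variety is secant defective when one of its secant varieties is smaller than a count of parameters predicts. Alexander and Hirschowitz \cite{AH1} found all the defective Veronese varieties. Segre--Veronese varieties with at least two factors and all degrees at least $3$ are never defective, by Galuppi and Oneto \cite{GO} and Abo, Brambilla, Galuppi and Oneto \cite{ABGO}. For invariant varieties in irreducible representations, Blomenhofer and Casarotti \cite{BC} confine the possible defects to a short range of ranks.

One can also add a factor to an arbitrary non-defective pair $(Y,\Ll)$. Put $r=\dim Y\geq 2$, $\alpha=h^0(\Ll)$ and $\Ll[t]=\Ll\boxtimes\Oo(t)$. For non-special $\Ll$, Ballico \cite{Ba1} showed that $(Y\times\PP^1,\Ll[t])$ is not defective for $t\ge2$ if $\alpha>(r+1)^2$. Ballico, Bernardi and Ma\'ndziuk \cite{BBM} obtained the same conclusion for $Y\times\PP^2$. They assume $\alpha\ge 60,60,98,133,176,231$ for $r=2,\dots,7$ respectively, and
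\[
\alpha\ge\tfrac1{81}(27r^3+144r^2+210r+79)\quad\text{for } r\ge 8 .
\]
A later general theorem of Ballico \cite{Ba2} covers the Segre--Veronese varieties with degree at least $3$ on the two largest factors and at least $2$ on the others, and many cases of bidegree $(x,2)$ with $x\ge4$.

We replace the cubic bound of \cite{BBM} by the exact threshold, which is quadratic, and we replace the plane by any projective space.

\begin{theorem*}[Theorem \ref{main}]
Let $Y$ be an integral projective variety of dimension $r\ge2$, let $\Ll$ be very ample and not secant defective, and let $\alpha=h^0(Y,\Ll)$. Assume that $\alpha\ge (r+1)\lceil r/2\rceil$ and that
\begin{itemize}
\item $m=2$ and $\alpha\ge10(r+1)$, or
\item $m\ge3$ and $\alpha\ge40(r+1)$.
\end{itemize}
Then $(Y\times\PP^m,\Ll[t])$ is not secant defective for any $t\ge2$.
\end{theorem*}

No assumption on $h^1(\Ll)$ is needed, and the proof applies to any non-degenerate embedding of $Y$. Curves must be excluded, since $(\PP^1\times\PP^2,\Oo(2a,2))$ is defective for all $a\geq 1$ \cite{BD}.

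For every $r\ge5$ there is a smooth non-defective scroll with $\alpha=(r+1)\lceil r/2\rceil-1$ whose product with $\PP^2$ is defective for all large $t$. So the theorem is optimal for the plane when $r\ge19$, and it gives the optimal bound independent of $m$ when $r\geq 79$. In large degree we also locate the threshold for each $m$.

\begin{theorem*}[Proposition \ref{scroll} and Theorem \ref{large}]
Let $m\geq 1$, $r\geq 2$ and $\alpha=q(r+1)+\rho$, with $q\geq 2$ and $0\le\rho\le r$.
\begin{itemize}
\item If $\rho<mq$, then $(Y\times\PP^m,\Ll[t])$ is not secant defective for $t\gg0$, for every non-defective $(Y,\Ll)$ with these invariants.
\item If $\rho>mq$, then it is secant defective for $t\gg0$, for some smooth non-defective $(Y,\Ll)$ with these invariants.
\end{itemize}
\end{theorem*}

Some cases remain open. For the plane, the main theorem misses the finitely many pairs $(r,\alpha)$ with $(r+1)\lceil r/2\rceil\le\alpha<10(r+1)$. For $m\ge3$ we do not know whether $\lceil r/2\rceil$ can be replaced by $\lceil r/m\rceil$ in all degrees. The second theorem leaves out $\rho=mq$.

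As in \cite{Ba1,BBM}, the framework is the differential Horace method \cite{AH2}. Near the threshold the residual scheme has no room for all the differential points that this method requires. The main new step replaces many of them by $q+1$ double points colliding into one fibre of $Y\times\PP^2\to\PP^2$ (Lemma \ref{collision}). Collisions of a different kind, into a single fat point, are used in \cite{GO}. For large $m$ we degenerate along a flag (Lemma \ref{flag}), in the spirit of Draisma's tropical method \cite{Dr} and of the simultaneous Horace lemma of \cite{BBM}. We also specialize to linear spaces of codimension two, an idea going back to \cite{BO,AB}; see also \cite{DK}. No computer calculation is used.

Section \ref{prelim} sets up the degenerations and Section \ref{mainsec} proves the main theorem. Section \ref{appl} treats optimality, large degrees and products with more factors. The numerical verifications are in Section \ref{claims}.

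\section{Preliminaries}\label{prelim}

We work over an algebraically closed field of characteristic zero and write $x^+=\max\{x,0\}$.

\begin{notation}
Throughout the paper:
\begin{itemize}
\item $Y\subset\PP(W)$ is integral and non-degenerate, $\dim Y=r\ge2$ and $\dim W=\alpha$. The affine tangent space at a smooth point $y$ is $T_y\subset W$.
\item $\alpha=q(r+1)+\rho$ with $0\le\rho\le r$, and $\epsilon=2q-\rho$. Thus $\alpha=q(r+3)-\epsilon$.
\item $V=V'\oplus\langle f\rangle$ has dimension $k=m+1\geq 2$. The variety $X_m=Y\times\PP(V)$ has dimension $n=r+m$, and $H=Y\times\PP(V')$.
\item $N_t=\dim S^tV$ and $N'_t=\dim S^tV'=N_t-N_{t-1}$.
\item $Z(s,a)$ is a general union of $s$ double points of $X_m$, of which $a$ are supported on $H$.
\item $Z'(z,b)$ is a general union of $z$ double points of $X_m$ and $b$ double points of $H$.
\end{itemize}
\end{notation}

In degree $t$, that is, for the line bundle $\Ll[t]$, the point $(y,v)$ is mapped to $y\otimes v^t\in W\otimes S^tV$. For $v\in U\subset V$, the double point of $Y\times\PP(U)$ at $(y,v)$ spans
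\[
T_y\otimes v^t+y\otimes v^{t-1}U
\]
if $t\geq 1$, and it spans $T_y$ if $t=0$.

\begin{definition}
Let $h_t(Z)$ be the codimension of the span of $Z$ in $W\otimes S^tV$. We use the same notation when a subspace is added to $Z$. A finite scheme $Z$ is \emph{independent} in degree $t$ if $h_t(Z)=\alpha N_t-\deg Z$, and \emph{regular} if $h_t(Z)=(\alpha N_t-\deg Z)^+$. Put $e_t(s)=\alpha N_t-(n+1)s$, and call $s$ \emph{critical} if $|e_t(s)|\le n$. When $s$ and $t$ are fixed we write $e=e_t(s)$.
\end{definition}

\begin{remark}[Terracini's Lemma and semicontinuity]\label{terr}
By Terracini's Lemma, $(X_m,\Ll[t])$ is not secant defective if and only if all the $Z(s,0)$ are regular in degree $t$. The codimension of a span can only increase under specialization. Independence passes to subschemes, and $h_t=0$ passes to larger schemes. Hence, if $Z(s,a)$ is regular for the critical values of $s$, then $Z(u,b)$ is regular for all $u$ and all $b\le\min\{u,a\}$.
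\end{remark}

\subsection{Simple points and the Horace method}

The next lemma is a special case of Rado's theorem on transversals. For $l=1$ it is also used in \cite{BBM}.

\begin{lemma}\label{simple}
Let $A\subset W\otimes S^tV$ be a subspace, let $\Lambda_1\subset\dots\subset\Lambda_l\subset X_m$ be integral subvarieties, and put $\Lambda_0=\emptyset$. The span of $A$ and of $c_i$ general points of each $\Lambda_i$ has codimension
\[
\max_{0\le i\le l}\{\codim(A+\langle\Lambda_i\rangle)-c_{i+1}-\dots-c_l\}.
\]
\end{lemma}
\begin{proof}
A general point of $\Lambda_l$ enlarges any subspace that does not contain $\langle\Lambda_l\rangle$. Add the points of $\Lambda_l$ last and use induction on $l$.
\end{proof}

The derivative $\partial=\partial/\partial f\colon W\otimes S^tV\to W\otimes S^{t-1}V$ is onto, with kernel $W\otimes S^tV'$. For a subspace $A$ put $\Tr A=A\cap\ker\partial$ and $\Res A=\partial A$. We need the differential Horace lemma of \cite{AH2} for arbitrary subspaces, so we include its proof.

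\begin{lemma}\label{horace}
Let $t\ge2$. The codimension of the span of $A$ and $b$ general double points of $X_m$ is at most the sum of
\begin{itemize}
\item the codimension in $W\otimes S^tV'$ of the span of $\Tr A$ and $b$ general points of $H$, and
\item the codimension in $W\otimes S^{t-1}V$ of the span of $\Res A$ and $b$ general double points of $H$.
\end{itemize}
\end{lemma}
\begin{proof}
Identify $M=W\otimes fS^{t-1}V$ with $W\otimes S^{t-1}V$ by $\partial$. Let $\Phi_\tau$ be the identity on $W\otimes S^tV'$ and multiplication by $\tau^{-3}$ on $M$. As $\tau\to0$, the space $\Phi_\tau A$ tends to $\Tr A\oplus\Res A$. Place each new double point at $(y,v_\tau)$, where $v_\tau=v+\tau^2f$ and $(y,v)\in H$ is general, and apply $\Phi_\tau$ to its span. The limit contains $T_y\otimes fv^{t-1}+y\otimes fv^{t-2}V'$. It also contains $y\otimes v^t$, because $v_\tau^{t-1}(v-(t-1)\tau^2f)=v^t+O(\tau^4)$. Finally, the limit of a sum contains the sum of the limits.
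\end{proof}

\begin{lemma}\label{step}
Let $t\ge2$, and assume that $a$ general double points of $H$ span a subspace of codimension at most $b_0$ in $W\otimes S^tV'$. If $0\le b\le b_0$ and $z=s-a-b\ge0$, then
\begin{equation}\label{eqstep}
h_t(Z(s,a))\le b_0-b+\max\{h_{t-1}(Z'(z,b))-a,\ h_{t-2}(Z(z,0))\}.
\end{equation}
\end{lemma}
\begin{proof}
Apply Lemma \ref{horace} to the span of $Z(z+a,a)$. The residual part is spanned by $Z'(z,b)$ and $a$ general points of $H$. Now use Lemma \ref{simple} with $\Lambda_1=H$.
\end{proof}

When the $a$ double points of $H$ are independent we always take $b_0=\alpha N'_t-na$. Then
\begin{gather}
h_{t-1}(Z'(z,b))\le h_{t-1}(Z(s-a,b))+b,\qquad e_{t-1}(s-a)=e+a-b_0,\label{id1}\\
e_{t-2}(z)=e-(\alpha N'_{t-1}-a-nb)\quad\text{if } b=b_0.\label{id2}
\end{gather}

\subsection{Specializations in low degree}

From here to the end of Section \ref{mainsec}, $Y$ is not secant defective and $q\geq 2$. Thus $j$ general tangent spaces and $l$ general points of $Y$ span a space of dimension $\min\{\alpha,j(r+1)+l\}$.

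In degree one we use the splitting of \cite{AOP}. Take a basis $f_1,\dots,f_k$ of $V$ with $f_1,\dots,f_{k-1}\in V'$, and let $u=z+b$. Move $u_i$ components of $Z'(z,b)$ into the fibre over $f_i$, where $\sum u_i=u$. Over $f_k$ we put only double points of $X_m$, so we require $u_k\le z$. The span then splits along $\bigoplus W\otimes f_i$, and we get
\begin{equation}\label{rooms}
h_1(Z'(z,b))\le\sum_i R_i^+,\qquad R_i=\alpha-u-ru_i\ \ (i<k),\qquad R_k=\alpha-z-ru_k .
\end{equation}
Note that $\sum R_i=e_1(u)+b$.

\begin{lemma}\label{one}
\textup{(a)} We have $h_1(Z(z,0))\le(e_1(z)+m(r-1))^+$. If $k$ divides $z$, then $Z(z,0)$ is regular in degree one.

\textup{(b)} Let $z\ge q+1$ and $u\le\alpha$, and let $\lambda,\lambda'\in[0,r-1]$ be the remainders of $\alpha-u$ and $\alpha-z$ modulo $r$. The $u_i$ can be chosen so that either all $R_i\ge0$ or
\[
\sum R_i^+\le(m-1)\lambda+\min\{\lambda,\lambda'\}.
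\]
In particular $h_1(Z'(z,b))\le\max\{e_1(u)+b,\ m(r-1)\}$.
\end{lemma}
\begin{proof}
(a) Take the $u_i$ as equal as possible. If some $R_i$ is positive, then the others are at least $1-r$. If $k$ divides $z$, then the $R_i$ are equal.

(b) Let $c_i$ be the largest value of $u_i$ for which $R_i\ge0$. We have $c_k<z$, since $z(r+1)>\alpha$. If $\sum c_i\ge u$, take all $u_i\le c_i$. Otherwise take all $u_i\ge c_i$ and $u_k\le c_k+1$, with $u_i>c_i$ at an index where the remainder is largest.
\end{proof}

\begin{lemma}\label{two}
Let $t=2$ and assume that $a$ general double points of $H$ are independent. Let $b\ge0$ satisfy $0\le b_0-b\le e^+$ and $z=s-a-b\ge q+1$. Then $Z(s,a)$ is regular, provided that the $u_i$ can be chosen so that
\begin{equation}\label{dagger}
\text{all } R_i\ge0\qquad\text{or}\qquad\textstyle\sum R_i^+\le a .
\end{equation}
Such a choice exists if $s-a\le\alpha$ and $a\ge(m-1)\lambda+\min\{\lambda,\lambda'\}$. The last inequality holds if $a\geq m(r-1)$.
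\end{lemma}
\begin{proof}
We have $h_0(Z(z,0))=0$ and $\sum R_i-a=e-(b_0-b)$. So \eqref{eqstep} and \eqref{rooms} give $h_2(Z(s,a))\le b_0-b+(\sum R_i^+-a)^+\le e^+$. The rest is Lemma \ref{one}(b).
\end{proof}

\subsection{Collision into a fibre and degeneration along a flag}

For general $y_0,\dots,y_q\in Y$ put
\[
K=T_{y_0}\cap(T_{y_1}+\dots+T_{y_q}),\qquad P=K+\langle y_0,\dots,y_q\rangle,\qquad \overline P=T_{y_0}+\langle y_1,\dots,y_q\rangle .
\]
Then $\dim K=r+1-\rho$, and $y_0\notin K$ if $\rho>0$. So $\dim\overline P=r+1+q$, and $P$ has codimension $(\rho-1)^+$ in $\overline P$.

\begin{lemma}\label{collision}
Let $m=2$, $t\ge2$, $0\neq v\in V'$ and $F=Y\times\{v\}$. Assume that $a$ general double points of $H$ and $q+1$ general points of $F$ span a subspace of codimension at most $b_0$ in $W\otimes S^{t-1}V'$. If $0\le b\le b_0$ and $z=s-q-1-a-b\ge0$, then
\[
h_t(Z(s,a+q))\le b_0-b+\max\{h_{t-1}(Z'(z,b)+P\otimes v^{t-1})-a,\ h_{t-2}(Z(z,0))\}.
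\]
\end{lemma}
\begin{proof}
Consider the double points at $(y_0,v+\tau f),(y_1,v),\dots,(y_q,v)$. Their span contains $K\otimes((v+\tau f)^t-v^t)$. Hence its limit for $\tau\to0$ contains $K\otimes v^{t-1}f$, as well as $W\otimes v^t$ and all the $y_i\otimes v^{t-1}V$. Apply Lemma \ref{horace} to the sum $A$ of this limit and the span of $Z(z+a,a)$.

A form on $H$ that vanishes on $\Tr A$ is divisible by the equation of $F$. The quotient vanishes at the points $(y_i,v)$ and on the $a$ double points of $H$. So the trace part has codimension at most $b_0-b$. The residual part contains $P\otimes v^{t-1}$, the span of $Z'(z,b)$, and $a$ general points of $H$. Since $P$ does not depend on these $a$ points, Lemma \ref{simple} applies.
\end{proof}

Now fix a flag $V_c\subset\dots\subset V_k=V$ with $\dim V_j=j$ and $V_j=V_{j-1}\oplus\langle f_j\rangle$, and let $\Lambda_j=Y\times\PP(V_j)$. Then $W\otimes S^2V=M_c\oplus\dots\oplus M_k$, where
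\[
M_c=W\otimes S^2V_c,\qquad M_j=W\otimes f_jV_j\cong W\otimes V_j\quad(j>c).
\]
Spans in $M_c$ are taken in degree two, and spans in the other $M_j$ in degree one. For $c\le i\le j\le k$, a \emph{point of type} $(i,j)$ contributes a general double point of $\Lambda_i$ to $M_j$, and a general simple point of $\Lambda_i$ to each $M_l$ with $l\ge i$ and $l\ne j$. We call $i$ its \emph{index} and $j$ its \emph{level}. Its contributions have total degree $r+k=n+1$.

\begin{lemma}\label{flag}
Assign types to $s$ points, and let $a$ of them have level less than $k$. For $H=\Lambda_{k-1}$, the number $h_2(Z(s,a))$ is at most the sum over $j$ of the codimensions in $M_j$ of the spans of the contributions.
\end{lemma}
\begin{proof}
Let $\Phi_\tau$ multiply $M_j$ by $\tau^{-4j}$. We apply it to the span of each double point and let $\tau\to0$.

For type $(j,j)$, take a fixed general $(y,v)\in\Lambda_j$. The limit contains $y\otimes vf_l$ for $l>j$, and the projection to $M_j$ of the span of the double point of $\Lambda_j$. If $j>c$ and $v=v'+f_j$ with $v'\in V_{j-1}$, this projection is $T_y\otimes f_j(2v'+f_j)+y\otimes f_jV_j$.

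For type $(i,j)$ with $i<j$, take $(y,v_\tau)$, where $v_\tau=v+\tau^df_j$, $d=4(j-i)-1$ and $(y,v)\in\Lambda_i$ is general. After applying $\Phi_\tau$, a term in $\tau^dM_j$ has order $-4i-1$. So $T_y\otimes v_\tau^2$ and $y\otimes v_\tau V_i$ give $T_y\otimes f_jv+y\otimes f_jV_i$ in the limit. For $l>i$ and $l\ne j$, the vector $y\otimes v_\tau f_l$ gives $y\otimes vf_l$. The vector $y\otimes v_\tau(v-\tau^df_j)=y\otimes(v^2-\tau^{2d}f_j^2)$ gives the $M_i$-component of $y\otimes v^2$, because $d\ge3$.

Each point contributes at most once to a given $M_j$, so the contributions to $M_j$ are jointly general.
\end{proof}

\section{Main result}\label{mainsec}

In this section $q\ge10$ and $2q\ge r$, so that $\epsilon\ge0$. When $m\ge3$ we also assume $q\ge40$. These are the hypotheses of the main theorem.

We start with the line. The bound of \cite{Ba1} may fail here, so we refine its argument.

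\begin{lemma}\label{line}
Let $m=1$ and $t\ge2$.

\textup{(a)} If $\rho>q$, then $Z(q(t+1),q)$ is independent. If $\rho=q$, then $Z(q(t+1)-1,q)$ is independent. Both statements also hold for $t=1$.

\textup{(b)} If $\rho<q$, then $Z(s,q)$ is regular for all $s\geq q$, with one possible exception: $t=2$, $s=3q-1$, $q\le r-2$ and $2\rho\le q-2$. In that case $h_2(Z(s,q))\le(r+1-\epsilon)^+$.
\end{lemma}
\begin{proof}
The case $t=1$ of (a) follows from the splitting \eqref{rooms} with $u_1=u_2=q$. For $t\geq 2$ we use $a=q$ and $b_0=\rho$. Put $j=q-\rho$.

Let $t=2$ and $s=3q-w$, so that $e=w(r+2)-3j$. In (a) we have $w=0$ or $w=1$ respectively. In (b) we consider $0\le w\le\min\{j,q-1\}$, which includes the critical values. Take $b=\min\{\rho,q-1-w\}$. Then $z\ge q+1$ and $b_0-b=(w+1-j)^+\le e^+$. With $u_i=q-w_i$ and $w_1+w_2=w$ we have
\[
R_1=rw_1+w-j,\qquad R_2=rw_2+w-j+b .
\]
Lemma \ref{two} proves (a), and it proves (b) if $q\ge r-1$. Now let $\rho<q\le r-2$, so that the critical values have $w\le 3$. For $w=0$ we have $R_1<0$ and $R_2\le q$. For $w\ge2$ take $w_1,w_2\ge1$. For $w=1$ take $w_1=1$. Then \eqref{dagger} holds unless $w=1$ and $2\rho\le q-2$. In that case $b=\rho$ and $R_2<0$, so \eqref{eqstep} gives $h_2\le(R_1-q)^+=(r+1-\epsilon)^+$. Moreover $j\ge6$, so the values $w=0,2,3$ are covered, and they imply regularity for all $s\ne3q-1$.

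Let $t\ge3$ and use induction. In (a) take $b=q$. Then \eqref{eqstep} and \eqref{id1} give
\[
h_t(Z(s,q))\le\rho-q+\max\{e_{t-1}(s-q),e_{t-2}(s-2q)\}=e .
\]
In (b) let $s$ be critical and take $b=\rho$. We get
\[
h_t(Z(s,q))\le\max\{h_{t-1}(Z(s-q,\rho))-j,\ h_{t-2}(Z(z,0))\},
\]
where $e_{t-1}(s-q)=e+j$ and $e_{t-2}(z)=e-rj$. The first term is at most $e^+$. This is true in the exceptional case too, since there $r+1-\epsilon\le\rho+1\le j$. The second term is at most $e^+$ by Lemma \ref{one}(a) if $t=3$, and by induction if $t\ge4$. The exception does not arise for $t=4$, because $q\le r-2$ and $2\rho\le q-2$ give $z\ge4q-5-\rho>3q-1$.
\end{proof}

\begin{lemma}\label{plane}
Let $m=t=2$. Then $Z(s,2q+2)$ is regular for critical $s$.
\end{lemma}
\begin{proof}
Each construction below keeps at least $\lfloor 9q/4\rfloor\ge2q+2$ points on $H$.

\begin{claim}\label{c1}
If $\epsilon>q$ and $3q\ge2r$, then Lemma \ref{two} applies with $a=\lfloor3\alpha/(r+2)\rfloor$.
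\end{claim}

In the remaining cases $q\le r\le2q$, and we use one of two constructions.

(N) Use Lemmas \ref{step} and \ref{two} with $3q-2\le a\le 3q$. Here $u=s-a$, and we put $p=0$.

(C) Use Lemma \ref{collision} with $v=f_1$. Here $u=s-q-1-a$, and we put $p=\dim P$. We allow $a=2q$ if $\epsilon\le q$, $a=2q-1$ if $\epsilon\le q+1$, and $a=2q-2$ always. By \eqref{rooms} for $X_1$, such $a$ double points of $H$ are independent in degree one. They span $W$ in degree zero. By Lemma \ref{simple} we may therefore take $b_0=2\alpha-(r+2)a-q-1$ when this is non-negative.

In both constructions write $u=z+b=3q-w$ and $u_i=q-w_i$, with $w_i\geq 0$ and $\sum w_i=w$. The condition $z\ge q+1$ becomes
\begin{equation}\label{kill}
b+w\le2q-1 .
\end{equation}
In (C) the summand $W\otimes f_1$ also contains $P\otimes f_1$. If $w_1\ge2$, or if $w_1=1$ and $\rho\ge q$, then the sum of $\overline P$ and $u_1$ general tangent spaces is direct, and so the same holds for $P$. Under this proviso, the splitting \eqref{rooms} bounds $h_2$ by $b_0-b+(\sum R_i^+-a)^+$, where now
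\[
R_1=rw_1+w-\epsilon-p,\qquad R_2=rw_2+w-\epsilon,\qquad R_3=rw_3+w-\epsilon+b .
\]
In (C) with $\rho>0$ we have $p=r+2+\epsilon-q$, and again $\sum R_i-a=e-(b_0-b)$. So, as in Lemma \ref{two}, the bound is at most $e^+$ if $b_0-b\le e^+$ and \eqref{dagger} holds.

\begin{claim}\label{c2}
If $\epsilon\le q$ or $3q<2r$, then (N) or (C) gives $h_2\le e^+$.
\end{claim}
Both claims are proved in Section \ref{claims}.
\end{proof}

The next lemma deals with a parity problem that appears for large $m$ and odd $\alpha$.

\begin{lemma}\label{parity}
Let $\dim E=\dim E'=2$. Then $\alpha$ general subspaces $y\otimes v\otimes E$ and $\alpha$ general subspaces $y\otimes E'\otimes f$, with $y\in Y$, $v\in E'$ and $f\in E$, span $W\otimes E'\otimes E$.
\end{lemma}
\begin{proof}
Two subspaces of the same kind with the same $y$ span $y\otimes E'\otimes E$. This settles the case of even $\alpha$. For odd $\alpha$ it allows us to divide $W$ by $\alpha-3$ general points of $Y$, keeping three subspaces of each kind. Since $r\geq 2$, a general $T_y$ maps onto the quotient. So $Y$ dominates $\PP^2$, and we may assume $Y=\PP^2$.

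Let a trilinear form vanish on the six subspaces. Place those of the first kind over the coordinate points. Then the form is $\sum_i x_i\otimes a_i\otimes\mu_i$, where we can scale the $a_i\in E'^\vee$ so that their only relation is $\sum a_i=0$. Let the other three subspaces be given by $(y_j,f_j)$ with $\sum f_j=0$, and put $x_{ij}=x_i(y_j)$. Vanishing on them means that $x_{ij}\mu_i(f_j)=c_j$ does not depend on $i$. Hence $\sum_jc_j/x_{ij}=0$ for all $i$. The matrix $(1/x_{ij})$ is general, so all $c_j$ and all $\mu_i$ are zero.
\end{proof}

\begin{lemma}\label{space}
Let $m\ge3$ and $t=2$. Then $Z(s,n)$ is regular for critical $s$.
\end{lemma}
\begin{proof}
We use induction on $k=m+1$, starting from Lemma \ref{plane}. Put
\[
\phi(j)=\frac{\alpha j(j+1)}{2(r+j)}=\frac\alpha2(j+1-r)+\frac{\alpha r(r-1)}{2(r+j)},
\]
so that $|s-\phi(k)|<1$. There are three ranges.

\smallskip
\emph{Range 1: $k\le4r$.} By induction, $a=\lfloor\phi(k-1)\rfloor$ general double points of $H$ are independent. So the following claim suffices.

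\begin{claim}\label{c3}
We have $a\ge n$, and Lemma \ref{two} applies with $b=b_0$.
\end{claim}

In the other two ranges we keep at least $s-\alpha\geq 0.4\alpha k-1-\alpha\geq n$ points on $H$.

\smallskip
\emph{Range 2: $k>4r$ and $r+k\le\alpha(r-1)/6$.} We use Lemma \ref{flag} with $c=4r$, and assign the levels $j=k,\dots,c+1$ in turn. Suppose that $s_j$ points are still unassigned and that $J_j$ assigned points have index at most $j$. Put $\nu_j=s_j+J_j$. This will be the total number of points of index at most $j$. Define integers $u_j$ and $b_j$ by
\begin{equation}\label{layer}
\alpha j-\nu_j=(r+j-1)u_j-b_j,\qquad0\le b_j\le r+j-2 .
\end{equation}
Let $\ell_j=\min\{b_j,j-c\}$ and $b'_j=b_j-\ell_j\le5r-2$. We give level $j$ to $u_j$ points: a distinguished one of type $(j-\ell_j,j)$, then $b'_j$ of type $(j-1,j)$, and $z_j=u_j-1-b'_j$ of type $(j,j)$. The last $s_c$ points get type $(c,c)$.

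\begin{claim}\label{c4}
For $c\le i<j\le k$ we have $s_i\ge0$, $z_j\ge q+r$, $u_j\le0.6\alpha$ and
\begin{equation}\label{rado}
\nu_i+iu_j+r+j-i\le\alpha i .
\end{equation}
\end{claim}

For $j>c$, the space $M_j$ receives a union $D$ of $u_j$ double points, and $\nu_j-u_j$ simple points. By \eqref{layer} the total degree is $\alpha j=\dim M_j$. We check the conditions of Lemma \ref{simple} for these contributions to span $M_j$.

First, $D$ is independent. To see this, distribute its supports evenly over a basis of $V_c$, and use \eqref{rooms} together with $u_j+r\lceil u_j/c\rceil\le0.75\alpha+r\le\alpha$.

Next let $c\le i<j$ and $l=j-i$. We must compare the codimension of the image of $D$ in $W\otimes V_j/V_i$ with the number of simple points in $M_j$ of index greater than $i$. If $l=1$, this codimension is zero, since $z_j>q$. If $l\ge2$, discard the distinguished point. By Lemma \ref{one}(b) the codimension is at most
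\[
\max\{\alpha l-(r+l)(u_j-1)+b'_j,\ (l-1)(r-1)\}.
\]
The number of simple points in question is at least $\nu_j-u_j-\nu_i$, which bounds the first term by \eqref{layer} and \eqref{rado}. It is also at least $z_{i+1}+\dots+z_{j-1}$, which bounds the second term.

So $M_j$ is spanned for all $j>c$. The space $M_c$ receives general double and simple points of $\Lambda_c$, of total degree $\dim M_c-e$. By induction they span a subspace of codimension $e^+$.

\smallskip
\emph{Range 3: $k>4r$ and $r+k>\alpha(r-1)/6$.} Write $s=\frac\alpha2(k+1-r)+g$. Then $2g$ is an integer and $-1\le2g\le6r+1$. Put $b=(2g)^+$. Write $V=U\oplus E$ with $\dim E=2$, and let $Q=W\otimes(UE+S^2E)$.

Take $s-\alpha$ points of the form $(y,v)$, then $b$ points $(y,v+\tau^2f)$, and $\alpha-b$ points $(y,v+f)$. For each point, $y\in Y$, $v\in U$ and $f\in E$ are general. Multiply $Q$ by $\tau^{-3}$ and let $\tau\to0$, as in Lemma \ref{horace}. Then $W\otimes S^2U$ receives $s-\alpha$ general double points and $b$ general simple points. The three kinds of points contribute to $Q$, respectively,
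\begin{gather*}
y\otimes vE,\qquad T_y\otimes vf+y\otimes Uf+y\otimes vE,\\
T_y\otimes(2v+f)f+y\otimes Uf+y\otimes(v+f)E .
\end{gather*}
The dimensions of all these subspaces add up to $\dim Q-(b-2g)$. We show that they span a subspace of codimension at most $b-2g$. By induction this gives $h_2\le b-2g+(e-(b-2g))^+$. This equals $e^+$: either $b=2g$, or $2g=-1$ and then $e\geq 1$.

Write $U=V_c\oplus E_1\oplus\dots\oplus E_d$, with $c=\dim V_c\in\{2r,2r+1\}$ and $\dim E_i=2$. For each $i$, specialize $v$ into $E_i$ for $\alpha$ points of the first kind. Specialize all the other $v$ into $V_c$. The number of points of the first kind over $V_c$ is
\[
a=\tfrac\alpha2(c+1-r)+g\ge(c+1)(r-1).
\]
The span splits along $Q=Q'\oplus\bigoplus_i W\otimes E_iE$, where $Q'=W\otimes(V_cE+S^2E)$. By Lemma \ref{parity} it contains each $W\otimes E_iE$.

To treat $Q'=M_{c+1}\oplus M_{c+2}$, take a basis $f_{c+1},f_{c+2}$ of $E$ and degenerate further as in Lemma \ref{flag}, working modulo $M_c$. Points of the first kind contribute as type $(c,c)$. Those of the second kind, with $f=f_{c+1}$, contribute as type $(c,c+1)$. Those of the third kind are general double points, and we give them types of index greater than $c$ as follows. Let $\delta\in\{0,1\}$ be the parity of $\alpha$. We give level $c+2$ to $(\alpha+\delta)/2$ of them and type $(c+1,c+1)$ to the rest. Among those of level $c+2$, exactly $b'=g+\delta(r+c+1)/2$ get index $c+1$. The number $b'$ is an integer with $0\le b'\le6r+1$.

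The total degrees in $M_{c+1}$ and $M_{c+2}$ are $\alpha(c+1)-(b-2g)$ and $\alpha(c+2)$. For $j=c+1,c+2$, the number of points of type $(j,j)$ is at least
\[
(\alpha-1)/2-6r-1\ge\max\{q+1,6r+1\}.
\]
So the double points in $M_j$ span $W\otimes V_j/V_{j-1}$. By Lemma \ref{one}(b), those in $M_{c+2}$ leave codimension at most $\max\{b',r-1\}\le 6r+1$ in $W\otimes V_{c+2}/V_c$. Since $a\ge(c+1)(r-1)$, Lemmas \ref{simple} and \ref{one}(b) show that the codimensions in $M_{c+1}$ and $M_{c+2}$ are $b-2g$ and $0$.
\end{proof}

\begin{theorem}\label{main}
Let $(Y,\Ll)$ be not secant defective, with $r\ge2$ and $\alpha\ge(r+1)\lceil r/2\rceil$. Assume that $m=2$ and $\alpha\ge10(r+1)$, or that $m\ge3$ and $\alpha\ge40(r+1)$. Then $(X_m,\Ll[t])$ is not secant defective for any $t\ge2$.
\end{theorem}
\begin{proof}
Put $\beta_t=qt+2$ if $m=2$ and $\rho>q$, and $\beta_t=n$ otherwise. We prove by induction on $m$ and $t$ that $Z(s,\beta_t)$ is regular in degree $t$ for critical $s$. Lemmas \ref{plane} and \ref{space} give the case $t=2$, so let $t\ge3$. By induction, or by Lemma \ref{one}(a) if $t=3$,
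\begin{equation}\label{back}
h_{t-2}(Z(z,0))\le e^+\quad\text{whenever}\quad e_{t-2}(z)\le e-m(r-1).
\end{equation}
Any integer $z$ with $e_{t-2}(z)\le e$ is positive, because $e\le n<\alpha N_{t-2}$.

\smallskip
\emph{Case 1: $m\ge3$ or $(t+1)\epsilon\ge2q$.}

\begin{claim}\label{c5}
There is $a\ge\beta_t$ such that $a$ general double points of $H$ are independent in degree $t$, and $b=\alpha N'_t-na$ satisfies $b\le\beta_{t-1}$ and $a+nb+m(r-1)\le\alpha N'_{t-1}$.
\end{claim}

By \eqref{id1}, induction and Remark \ref{terr}, the first term of the maximum in \eqref{eqstep} is at most $(e+a-b)^+-(a-b)\le e^+$. The second is at most $e^+$ by \eqref{id2} and \eqref{back}.

\smallskip
\emph{Case 2: $m=2$ and $(t+1)\epsilon<2q$.} Here $\rho>q$. We apply Lemma \ref{collision} with $v\in V'$ general and
\[
a=qt,\qquad b=b_0=q(t-1)-1-t\epsilon\ge0 .
\]
Let us check its hypothesis with Lemma \ref{line}(a). On $H$, the $qt$ double points leave codimension $t(q-\epsilon)=b_0+q+1$ in degree $t-1$. In degree $t-2$, already $q(t-1)$ of them leave codimension $(t-1)(q-\epsilon)$, so all of them leave at most $((t-1)(q-\epsilon)-q)^+\le b_0$. The hypothesis now follows from Lemma \ref{simple}.

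Put $j=(q-1-t\epsilon)^+$ and $z'=s-2qt-1-j\le z$. Then
\[
e_{t-2}(z')=e+(2t+1)\epsilon-(r+3)\min\{q-1,t\epsilon\}.
\]
If $\epsilon\ge1$, this is at most $e-2(r-1)$. Indeed, $t\epsilon(r+3)-(2t+1)\epsilon\ge3r+2$, while $(2t+1)\epsilon<4q\le(q-1)(r+3)-2(r-1)$. If $\epsilon=0$, then $e=0$ and $z'=qN_{t-2}$, which is divisible by $3$ when $t=3$. In both cases
\[
h_{t-2}(Z(z,0))\le h_{t-2}(Z(z',0))\le e^+ .
\]
Since $P$ has codimension $\rho-1$ in $\overline P$, it remains to prove
\[
h_{t-1}(Z'(z,b)+\overline P\otimes v^{t-1})\le\Theta,\qquad \Theta=e^++a-\rho+1=e^++q(t-2)+\epsilon+1 .
\]
By Lemma \ref{simple} for the points $(y_1,v),\dots,(y_q,v)$ of $F$, the left side is the larger of
\[
h_{t-1}(Z'(z,b)+T_{y_0}\otimes v^{t-1})-q\qquad\text{and}\qquad h_{t-1}(Z'(z,b)\cup F).
\]

The first number is at most $h_{t-1}(Z(z+b+1,b+1))+b+2-q$. We have $b+1\le\beta_{t-1}$ and $e_{t-1}(z+b+1)=e+(t+1)\epsilon$. By induction the first number is at most $e^++(t+1)\epsilon+b+2-q=\Theta$.

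For the second number, move $z-z'$ double points onto $H$. The trace then consists of $F$ and $q(t-1)+j$ general double points of $H$. Divide by the equation of $F$ and use Lemma \ref{line}(a). This shows that the trace leaves codimension at most $((t-1)(q-\epsilon)-j)^+\le q(t-2)+\epsilon+1$. The residue contains $Z(z',0)$, so it leaves codimension at most $e^+$. The sum is at most $\Theta$.
\end{proof}

\section{Optimality and applications}\label{appl}

Secant varieties of rational normal scrolls were studied by Catalano-Johnson \cite{CJ}. We verify directly the case that we need.

\begin{proposition}\label{scroll}
Let $m\geq 1$, $q\ge2$ and $mq<\rho\le r$. There is a smooth rational normal scroll $(Y,\Ll)$ of dimension $r$, with $h^0(\Ll)=q(r+1)+\rho$ and $h^1(\Ll)=0$, that is not secant defective, while $(X_m,\Ll[t])$ is secant defective whenever $(\rho-mq)N_t\ge r+m+1$.
\end{proposition}
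\begin{proof}
Take the scroll of the vector bundle $\Oo(q-1)^{r+1-\rho}\oplus\Oo(q)^{\rho-2}\oplus\Oo(2q+1)$ on $\PP^1$. At a point of the directrix of degree $2q+1$, the tangent space is spanned by the ruling and by the tangent line to this directrix. So $j\le q+1$ such tangent spaces span a space of dimension $(r+1-\rho)\min\{j,q\}+\rho j$. This is $q(r+1)$ for $j=q$ and $\alpha$ for $j=q+1$. Hence $Y$ is not secant defective.

Let $U\subset W$ be the span of a directrix of degree $q-1$. Then $\dim U=q$, and every $T_y$ meets $U$. So every tangent space to $X_m$ meets $U\otimes S^tV$, and $s=qN_t+1$ double points are never independent. However, $e_t(s)=(\rho-mq)N_t-(r+m+1)\ge0$.
\end{proof}

For $m=2$ and $r\ge5$, take $\rho=r$ and $q=\lceil r/2\rceil-1$. Then $\alpha=(r+1)\lceil r/2\rceil-1$, which proves the optimality stated in the Introduction. The choice $\rho=r$ and $q=\lfloor(5r-3)/12\rfloor$ shows that a quadratic bound is needed even for $t=2$ alone.

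The following result is an analogue for products of the asymptotic theorem of \cite{AH2}. Here $Y$ may be defective. If it is not, we can take $\kappa=q$, and the hypothesis becomes $\rho<mq$.

\begin{theorem}\label{large}
Let $m\ge1$. Assume that $\kappa$ general double points of $Y$ are independent and that $\alpha<\kappa(r+m+1)$. Then $(X_m,\Ll[t])$ is not secant defective for $t\gg0$.
\end{theorem}
\begin{proof}
Lemmas \ref{simple}--\ref{step} hold for every $Y$. Fix $\kappa$. We prove the theorem by induction on $m$, together with this complement: if $\alpha\ge\kappa(n+1)$, then $(\kappa-o(1))N_t$ general double points are independent in degree $t$. By induction there are integers $a_t$ such that $a_t$ general double points of $H$ are independent in degree $t$ and $a_t/N'_t\to\mu=\min\{\kappa,\alpha/n\}$. For $m=1$ we take $a_t=\kappa$.

Suppose first that $\alpha\ge\kappa(n+1)$. Take any $0<\mu'<\kappa$ if $m\ge2$, and $\mu'=\kappa$ if $m=1$. Replace $a_t$ by $\lfloor\mu'N'_t\rfloor$ for $t\ge t_0$ and by $0$ for $t<t_0$. Here $t_0$ is so large that independence is preserved and $(n+1)a_t\le\alpha N'_{t-1}$. Put $s_t=a_0+\dots+a_t$. We show by induction on $t$ that $Z(s_t,a_t)$ is independent. Use \eqref{eqstep} with $a=a_t$, $b=a_{t-1}$ and $z=s_{t-2}$. The two terms of the maximum are $e_{t-1}(s_{t-1})+a_{t-1}-a_t$ and $e_{t-2}(s_{t-2})$. Their difference is $\alpha N'_{t-1}-na_{t-1}-a_t\ge0$, so the bound equals $e_t(s_t)$. Since $s_t/N_t\to\mu'$, the complement follows.

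Suppose now that $\alpha<\kappa(n+1)$, and put $b_t=\alpha N'_t-na_t$. Since $\mu>\alpha/(n+1)$, for large $t$ we have
\[
b_t<\min\{a_t,a_{t-1}\},\qquad a_t+nb_t<\alpha N'_{t-1}.
\]
Let $\eta_t\ge0$ be the least integer such that $h_t(Z(s,a))\le\max\{e^+,(e+\eta_t)/2\}$ for all $s$ and all $a\le\min\{s,a_t\}$. It exists because $h_t(Z(s,a))=0$ for large $s$.

If $s<a_t+b_t$, apply Lemma \ref{horace} with $a=\min\{s,a_t\}$ and $b=s-a$. The trace and the residue are both independent, and hence so is $Z(s,a)$. If $s\ge a_t+b_t$, then \eqref{eqstep}, \eqref{id1} and \eqref{id2} give
\[
h_t(Z(s,a_t))\le\max\{e^+,\ (e+\eta_{t-1}-1)/2,\ (e+\eta_{t-2}-1)/2\}.
\]
Thus $\eta_t\le(\max\{\eta_{t-1},\eta_{t-2}\}-1)^+$ for large $t$, and so $\eta_t=0$ for $t\gg0$.
\end{proof}

The main theorem can be iterated.

\begin{theorem}\label{prod}
Let $(Y,\Ll)$ be not secant defective, with $r\geq 2$ and $\alpha\ge(r+1)\max\{40,\lceil r/2\rceil\}$. If $m_1\ge2$, $m_2,\dots,m_l\ge1$ and all $t_i\ge2$, then
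\[
(Y\times\PP^{m_1}\times\dots\times\PP^{m_l},\ \Ll\boxtimes\Oo(t_1,\dots,t_l))
\]
is not secant defective.
\end{theorem}
\begin{proof}
For $t\ge2$ we have $\alpha N_t\ge(m+1)q(n+1)$. So adding a factor $\PP^m$ multiplies $q$ by at least $m+1$ and increases $r$ by $m$. After the first factor we therefore always have $q>r$ and $q\geq 40$. Apply Theorem \ref{main} to the factors with $m_i\ge2$ and Lemma \ref{line}(b) to the others.
\end{proof}

For example, the Segre embedding of $(\PP^1)^r$ is not defective for $r\ge5$ \cite{CGG}, and it satisfies the hypothesis for $r\ge9$. So does $(\PP^r,\Oo(3))$ for $r\ge13$ \cite{AH1}, although it satisfies the bound of \cite{BBM} for no $r$.

\section{Proofs of Claims}\label{claims}

\begin{proof}[Proof of Claim \ref{c1}]
The exception in Lemma \ref{line}(b) would require $3(q-\rho)\le r+2$ and $2\rho\le q-2$, and hence $3q\le2r-2$. So the $a$ double points of $H$ are independent. We have $a\ge\lfloor2r(r+1)/(r+2)\rfloor\ge2(r-1)$ and $s-a\le\alpha/2+2\le\alpha$.

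Take $b=(b_0-e^+)^+$. Then $z\ge6\alpha/(r+3)-a-\max\{b_0,1\}$. Since $b_0\le r+1$,
\[
z\ge\frac{6\alpha}{r+3}-\frac{3\alpha+(r+1)^2}{r+2}\ge\frac{(r+1)^2}{r+2}\Big(\frac{3q}{r+3}-1\Big).
\]
The right side exceeds $q$ exactly when $q(2r+3)(r-1)>(r+1)^2(r+3)$. For $2\le r\le15$ this follows from $q\ge10$ and $r^2(15-r)+3r>33$. For $r\ge15$ it follows from $3q\ge2r$ and $r^3>13r^2+27r+9$.
\end{proof}

\begin{proof}[Proof of Claim \ref{c2}]
Write $s=6q-\omega$. Then $e=\omega(r+3)-6\epsilon$ and $|\omega-6\epsilon/(r+3)|<1$. Recall that $10\le q\le r\le2q$. We write $\mathbf w=(w_1,w_2,w_3)$ and $\mathbf R=(R_1,R_2,R_3)$. Unless stated otherwise, $b=b_0$.

\smallskip
\emph{Case 1: $2\epsilon<q$.} Use (C) with $a=2q$. Then $b=q-1-2\epsilon$, $w=\omega+1$ and $0\le\omega\le3$, so \eqref{kill} holds.
\begin{itemize}
\item For $\omega=0$ take $\mathbf w=(1,0,0)$. Then $\mathbf R=(b,1-\epsilon,b+1-\epsilon)$ and $\sum R_i^+\le2b+2\le a$.
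\item For $\omega=1$ take $\mathbf w=(1,1,0)$. Then $\mathbf R=(q-2\epsilon,r+2-\epsilon,q+1-3\epsilon)$. If $R_3<0$, then $R_1+R_2=r+1+R_3\le a$.
\item For $\omega\ge2$ take all $w_i\ge1$. Then all $R_i\ge0$.
\end{itemize}

\emph{Case 2: $q/2\le\epsilon<q$.} Use (N) with $a=3q$. Then $b=3(q-\epsilon)$ and $1\le w=\omega<\epsilon/2+1$. So $b+w<7q/4+1$, and \eqref{kill} holds.
\begin{itemize}
\item For $\omega=1$ take $\mathbf w=(1,0,0)$. Then $\mathbf R=(r+1-\epsilon,1-\epsilon,3q+1-4\epsilon)$ and $\sum R_i^+\le5q/2+2\le a$.
\item For $\omega=2$ take $\mathbf w=(1,1,0)$. Then $R_1=R_2=r+2-\epsilon$ and $R_3=3q+2-4\epsilon$. If $R_3<0$, then $2R_1\le(5q+5)/2\le a$.
\item For $\omega\ge3$ take all $w_i\ge1$. Then all $R_i\ge0$.
\end{itemize}

\emph{Case 3: $\epsilon=q$, or $\epsilon=q+1$ and $3q<2r$.} Use (C) with $a=2q-1$. Then $b=r+1+q-2\epsilon\in[0,q+1]$ and $2\le w=\omega\le6$, so \eqref{kill} holds.
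\begin{itemize}
\item For $\omega=2$ take $\mathbf w=(2,0,0)$. Then $\mathbf R=(b-1,2-\epsilon,b+2-\epsilon)$ and $\sum R_i^+\le q+3\le a$.
\item For $\omega=3$ take $\mathbf w=(2,1,0)$. Then $\mathbf R=(b,r+3-\epsilon,b+3-\epsilon)$. If $R_3<0$, then $R_1+R_2=r+R_3\le a$.
\item For $\omega\ge4$ take $w_1\ge2$ and $w_2,w_3\ge1$. Then all $R_i\ge0$.
\end{itemize}

In the last two cases $3q<2r$, so $r\ge16$ and $q\le r-2$.

\smallskip
\emph{Case 4: $q+2\le\epsilon\le(3q+1)/2$.} Here $2\rho\ge q-1$, so we can use (N) with $a=3q-1$. Then $b=r+2-3(\epsilon-q)>0$, $\epsilon\le r$ and $w=\omega-1\ge2$. Moreover $w<6\epsilon/(r+3)<4+(\epsilon-q-2)$. Hence $b+w\le r-1$, and \eqref{kill} holds.
\begin{itemize}
\item For $\omega=3$ take $\mathbf w=(1,1,0)$. Then $R_1=R_2=r+2-\epsilon\in[0,q]$, so \eqref{dagger} holds whatever the sign of $R_3$.
\item For $\omega\ge4$ take all $w_i\ge1$. Then all $R_i\ge0$.
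\end{itemize}

\emph{Case 5: $2\epsilon\ge3q+2$.} Now $4(r+3)\le6\epsilon\le12q<8r$, so $4\le\omega\le8$.

Let $\omega=4$, so that $\epsilon\le r$. Use (N) with $a=3q-1$ and the value $b_0=r+1-\epsilon$ given by Lemma \ref{line}(b). Then $w=3$ and $b\le q/2$. For $\mathbf w=(1,1,1)$ we get $\sum R_i^+=4r+10-4\epsilon\le2q+6\le a$. Hence $h_2=0$.

Let $\omega=5$, so that $\epsilon\le r+2$. Use (C) with $a=2q-2$, so that $b_0=2r+3+q-2\epsilon\ge q-1$ and $w=4$. Take $b=\min\{b_0,2q-5\}$ and $\mathbf w=(3,1,0)$. If $\rho>0$, then $\mathbf R=(b_0-1,r+4-\epsilon,b+4-\epsilon)$.
\begin{itemize}
\item If $\rho>0$, $b=b_0$ and $R_3<0$, then $R_1+R_2=r-1+R_3\le a$.
\item If $\rho>0$ and $b<b_0$, then $2\epsilon\le2r+7-q$. So $R_3\ge(q-9)/2\geq 0$ and $e-(b_0-b)=3r+7+q-4\epsilon\ge3q-r-7\ge0$.
\item If $\rho=0$, then $R_1$ is larger by one, $b=b_0\le q+3$ and $R_3=2r+7-5q\le-3$. So $R_1+R_2=r+R_3\le a$ and $h_2=0$.
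\end{itemize}

For $\omega\ge6$ use (N) with $a=3q-2$. Then $b_0=2r+4+3q-3\epsilon>0$ and $w=\omega-2$.

Let $\omega=6$. Take $b=\min\{b_0,2q-5\}$ and $\mathbf w=(2,1,1)$. If $b<b_0$, then $3\epsilon\le2r+8+q$, and so $e-(b_0-b)=4r+9-q-3\epsilon>0$. If $\epsilon\le r+4$, then all $R_i\ge0$. Otherwise $R_1\le r-1$, $R_2<0$ and $R_3\le3q-r-12$, so $\sum R_i^+\le a$.

Let $\omega\in\{7,8\}$. Then $\epsilon\ge r+4$, so $b\le3q-r-8$ and \eqref{kill} holds. For $\omega=8$ take $\mathbf w=(2,2,2)$; then all $R_i\ge0$. For $\omega=7$ take $\mathbf w=(2,2,1)$. Then $R_1=R_2=2r+5-\epsilon>0$ and $R_3=3r+9+3q-4\epsilon$. If $R_3<0$, then $3R_1=2R_3+5\epsilon-6q-3\le4q-5$, and so $2R_1\le a$.
\end{proof}

For $m\geq 3$ we have $q\geq\max\{40,r/2\}$, and therefore
\begin{gather}
0.44\alpha\ge q+6r,\label{n1}\\
n^2+m(r-1)\le r^2+3rm+m^2\le\alpha\Big(2+\frac m{10}+\frac{m^2}{100}\Big)\le\frac{\alpha m(m+1)}3 .\label{n2}
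\end{gather}
We also use the increasing concave function
\[
\zeta(j)=\phi(j)-\phi(j-1)=\frac{\alpha j-\phi(j)}{r+j-1}=\frac\alpha2\Big(1-\frac{r(r-1)}{(r+j)(r+j-1)}\Big).
\]
It satisfies $\zeta(j)<\alpha/2$, and $\zeta(j)\ge0.48\alpha$ for $j\ge4r$.

\begin{proof}[Proof of Claim \ref{c3}]
By \eqref{n2} we have $a\ge n$. Also $|s-a-\zeta(k)|<2$, $s-a>\zeta(k)-1$ and $b\le r+k-2$. So $s-a\le\alpha$, and $z\ge q+1$ follows from $\zeta(k)\ge q+r+k$. By concavity it suffices to check this for $k=4r$, where it follows from \eqref{n1}, and for $k=4$. We have
\[
\zeta(4)-q\ge q\cdot\frac{3(r+2)(r-1)}{(r+3)(r+4)} .
\]
The fraction is at least $0.4$ for $r\ge2$, at least $1.9$ for $r\ge12$, and at least $2.5$ for $r\ge72$. Hence $\zeta(4)-q\ge r+4$.

The ratio $\phi(m)/m=\alpha(m+1)/(2n)$ increases with $m$, and $5\alpha\ge2(r+4)(r-1)$. So $a\ge m(r-1)$ for $m\ge4$. The same holds for $m=3$ if $2\alpha\ge(r+3)(r-1)$.

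This leaves $m=3$, $r=2q\ge80$ and $\rho=q-j$ with $2\le j\le q$. In that case
\[
\phi(3)=3r-\frac{6(q+j)}{r+3},\qquad\phi(4)=5r-\frac{10(r+j)}{r+4}.
\]
So $3r-6\le a\le3r-4$ and $5r-15\le s\le5r-9$. Write $s-a=2r-w$. Then $3\le w\le11$ and $\lambda\equiv w-j\pmod r$. If $\lambda\le r-2$, then $3\lambda\le a$. If $\lambda=r-1$, then $j=w+1\le12$. This gives $a=3r-4$ and $b=r+12-6j$, and then $w\ge5$ and $j\ge6$. Hence $\lambda'=r+11-6j\le r-25$ and $2\lambda+\lambda'\le a$.
\end{proof}

\begin{proof}[Proof of Claim \ref{c4}]
Put $\gamma=r+k\le\alpha(r-1)/6$. For $j\geq c$ we have $J_j\le k-j+5r-2\le\gamma$ and $|e|/(r+j)\le\gamma/10$. Let $B_j$ be the sum of $j-i+1$ over the $J_j$ points of type $(i,j')$ with $i\le j<j'$. Then $B_{j-1}=B_j-J_j+b_j$ and $s_{j-1}=s_j-u_j$. By \eqref{layer} and descending induction,
\[
(r+j)s_j+B_j=\alpha\binom{j+1}2-e .
\]
Since $0\le B_j\le(r+j)J_j$, we get
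\[
0\le\nu_j-\phi(j)+\frac e{r+j}\le J_j .
\]
In particular $s_j\ge\phi(4r)-1.1\gamma>0$. For $j>c$, \eqref{layer} now gives
\[
0.44\alpha\le\zeta(j)-\frac{1.1\gamma}{5r}\le u_j\le\frac\alpha2+1+\frac{e^+}{(r+j)(r+j-1)}\le0.6\alpha .
\]
By \eqref{n1}, $z_j\ge u_j-5r\ge q+r$. Finally, the left side of \eqref{rado} is at most
\[
\phi(i)+\frac{\alpha i}2+J_i+r+j+\frac{|e|}{r+i}\le\phi(i)+\frac{\alpha i}2+2.1\gamma ,
\]
and $\frac{\alpha i}2-\phi(i)=\frac{\alpha i(r-1)}{2(r+i)}\ge0.4\alpha(r-1)\ge2.4\gamma$.
\end{proof}

\begin{proof}[Proof of Claim \ref{c5}]
Let $m\ge3$. By induction on $m$ we can take $a=\lfloor\alpha N'_t/n\rfloor$, and then $b<n$. We have $N'_t/N'_{t-1}=(m+t-1)/t\le n/3$, so $a\le\alpha N'_{t-1}/3$. Since $N'_{t-1}\ge m(m+1)/2$, the remaining inequalities follow from \eqref{n2}.

Let $m=2$ and $\rho\le q$. Lemma \ref{line} gives $a$ with $b\le n$ and $n\le3q-1\le a\le q(t+1)$. Then
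\[
\alpha t-a\ge q(3r-1)\ge r^2+6r+2=n^2+2(r-1).
\]
For $r=2$ the second inequality follows from $q\geq 10$. For $r\ge3$ it follows from $q(3r-1)\ge r^2+10(r-1)$.

Let $m=2$, $\rho>q$ and $(t+1)\epsilon\ge2q$. Take $a=q(t+1)$. Then $b=(t+1)(q-\epsilon)\le q(t-1)$ and
\[
\alpha t-a-nb=\epsilon((t+1)(r+1)+1)-q(r+3)\ge q(r-1)\ge2(r-1).\qedhere
\]
\end{proof}

\end{document}
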